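\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\defend}{\hfill$\Diamond$}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\fcs}{\mathbf{fcs}}
\newcommand{\fus}{\mathbf{fus}}
\newcommand{\bts}{\mathbf{bts}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Rec}{\mathsf{Recolor}}
\newcommand{\PP}{\mathtt{P}}
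\newcommand{\Fst}{\mathtt{Fst}}
\newcommand{\Snd}{\mathtt{Snd}}
\newcommand{\Rp}{\R_{\mathrm{pair}}}
\newcommand{\dq}{\mathfrak{q}}

\title{Finite-Cliquewidth Sets of Existential Rules\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feller, Lyon, Ostropolski-Nalewaja, and Rudolph proved that every
finite-unification set ($\fus$) of single-headed existential rules over a binary
signature is a finite-cliquewidth set ($\fcs$). We give a short, self-contained
proof. An exchange argument shows that the terms in a subtree of the chase have
boundedly many neighborhoods outside that subtree, and a cliquewidth expression
can then be read off the tree. We also give elementary proofs of the results
that accompany this theorem. Decidability of querying under $\fcs$ rule sets is
obtained without Rabin's Tree Theorem, and a single multi-headed rule separates
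$\fus$ from $\fcs$.
\end{abstract}

\section{Introduction}

Query entailment under existential rules is undecidable, and much work has gone
into finding general reasons why particular rule sets behave better. One such
reason is the existence of tree-like universal models, which defines the
\emph{bounded-treewidth sets} ($\bts$). Another is the possibility of compiling
the rules into the query, which defines the \emph{finite-unification sets}
($\fus$)~\cite{BLMS11}. Neither class contains the other. For example, the rules
\[
\mathtt{E}(x,y)\to\exists z\,\mathtt{E}(y,z)
\qquad\text{and}\qquad
\mathtt{E}(x,x')\wedge\mathtt{E}(y,y')\to\PP(x,y)
\]
are $\fus$, but force an infinite clique into every universal model that has an
$\mathtt{E}$-edge in its database $\{\mathtt{E}(\mathtt{a},\mathtt{b})\}$.

To accommodate such cliques, Feller, Lyon, Ostropolski-Nalewaja, and
Rudolph~\cite{FLOR23} introduced \emph{finite-cliquewidth sets} ($\fcs$), and
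showed that they have decidable entailment for queries expressible in both
datalog and monadic second-order logic (MSO). Their main structural theorem is
that \emph{every $\fus$ set of single-headed rules over a binary signature is
$\fcs$}.

Their proof starts from the observation that the atoms created by non-datalog
rules form a forest, from which the other atoms can be recovered by rewriting.
It then divides the rewritten rules into connected and disconnected ones, builds
a tree decomposition for the former, converts it into a cliquewidth expression,
modifies the expression by a recoloring lemma, and finally adds the atoms of the
disconnected rules. We keep the initial observation and replace these five steps
by a count of \emph{twin classes}: classes of terms in a subtree that have the
same neighbors outside it.

The paper contains the following proofs.
\begin{itemize}
\item \emph{The inclusion} \cite[Theorem~20]{FLOR23} is our
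Theorem~\ref{thm:main}. Its entire proof consists of
Lemmas~\ref{lem:twins}, \ref{lem:witness}, and~\ref{lem:exchange}. It covers all
binary $\fus$ rule sets whose non-datalog rules have at most one frontier
variable. The resulting bound on the cliquewidth is linear in the number of
database constants, whereas the route through treewidth gives an exponential one.
\item \emph{The inclusion of binary $\bts$ in $\fcs$} \cite[Theorem~14]{FLOR23}
is no longer an ingredient. It follows from Lemma~\ref{lem:twins} in a few lines
(Corollary~\ref{cor:tw}).
\item \emph{The failure of the inclusion for multi-headed rules}
\cite[Theorem~21]{FLOR23} is our Theorem~\ref{thm:pair}. The original proof uses
a rewriting calculus for marked queries, following~\cite{OMCR22}, and a lower
bound for grids. We use one rule and the pigeonhole principle.
\item \emph{Decidability for $\fcs$} \cite[Corollary~13]{FLOR23} is our
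Theorem~\ref{thm:dec}. The original proof first decides MSO satisfiability over
instances of bounded cliquewidth, using Rabin's Tree Theorem~\cite{Rab69}. We
bypass that stronger statement, and do not reprove it. Instead, we exhibit finite
certificates of non-entailment that are checked on finite structures.
\end{itemize}

Several of the ideas have a history. The forest underlying a binary chase was
already exploited by Gogacz and Marcinkowski~\cite{GM13}. Measuring width by twin
classes is the idea behind symmetric cliquewidth~\cite{Cou04},
partitionwidth~\cite{Blu06}, and module-width~\cite{Rao08}, and
Lemma~\ref{lem:twins} is the familiar conversion to cliquewidth, carried out for
infinite expressions. The successor~\cite{FLOR25} of~\cite{FLOR23} builds on
partitionwidth and its robustness under logical transformations. That theory
offers another way to bound the width of an instance definable in a forest, but
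moves the work into general theorems on MSO interpretations. Our
Lemma~\ref{lem:exchange} needs only to glue two maps at one term, a rudimentary
case of the composition method~\cite{FV59,Mak04}. Our separating rule isolates
the pairing step in a grid-building $\fus$ rule set of Ostropolski-Nalewaja and
Rudolph~\cite{OR24}. Finally, our certificates are systems of equations in the
style of Courcelle~\cite{Cou89}, found by a cut-and-repeat argument like blocking
in description logic tableaux.

\medskip\noindent
No result of \cite{FLOR23} or \cite{FLOR25} is used. A reader interested only in
the main theorem can skip Section~\ref{sec:dec}.

\section{Preliminaries}

\runin{Instances and homomorphisms}
\emph{Terms} are constants, nulls, or variables. We fix a finite signature
$\Sigma$, called \emph{binary} if all arities are at most $2$. As
in~\cite{FLOR23}, it has a unary predicate $\top$ that is true of all terms. An
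\emph{instance} is a countable set of atoms over nulls and finitely many
constants, and a \emph{database} is a finite instance without nulls. We write
$\dom(\I)$ for the set of terms of $\I$. A map $h$ \emph{sends $\I$ into $\I'$}
if $\PP(h(\bar t))\in\I'$ whenever $\PP(\bar t)\in\I$. It is a
\emph{homomorphism} if it also fixes the constants.

\runin{Rules and the chase}
A \emph{rule} $\rho$ is a constant-free sentence
$\forall\bar x\bar y\,(\varphi(\bar x,\bar y)\to\exists\bar z\,\psi(\bar y,\bar z))$
whose \emph{body} $\varphi$ and \emph{head} $\psi$ are conjunctions of atoms. The
shared variables $\bar y$ are its \emph{frontier}. The rule is \emph{datalog} if
$\bar z$ is empty, and \emph{single-headed} if $\psi$ is one atom. Rule sets are
finite. A \emph{trigger} in $\I$ is a pair $(\rho,h)$ where $h$ sends $\varphi$
into $\I$. It is \emph{satisfied} if $\I\models\exists\bar z\,\psi(h(\bar y),\bar z)$.
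Applying it produces the atoms of $\psi$, with $\bar y$ replaced by $h(\bar y)$
and each $z$ in $\bar z$ replaced by a null named $z_{\rho,h(\bar y)}$.

The \emph{Skolem chase} $\Ch(\D,\R)$ is the closure of the database $\D$ under
applying triggers of $\R$. Choosing witnesses one trigger at a time gives the
usual \emph{extension property}: a map sending $\D$ into a model of $\R$ extends
to a map sending $\Ch(\D,\R)$ into that model. In particular, the chase is a
\emph{universal model} of $(\D,\R)$, that is, a model with a homomorphism into
every model~\cite{DNR08}.

\runin{Queries and rewritings}
A \emph{conjunctive query} (CQ) is an existentially quantified conjunction of
atoms, possibly with constants and free variables. A \emph{rewriting} of a CQ
$q(\bar y)$ under $\R$ is a finite disjunction $q'(\bar y)$ of CQs such that
\[
\Ch(\D,\R)\models q(\bar a)\iff\D\models q'(\bar a)
\]
for all databases $\D$ and tuples $\bar a$ over $\dom(\D)$. As usual, a disjunct
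may equate free variables with each other or with constants.\footnote{This
convention is implicit in~\cite{FLOR23}, whose grid rules need it to rewrite
$\exists z\,(\mathtt{H}(y_1,z)\wedge\mathtt{H}(y_2,z))$. Our proof of
Theorem~\ref{thm:main} works with or without it.}
A rule set is $\fus$ if every CQ has a rewriting under it.

\section{Cliquewidth and its Consequences}

\subsection{Expressions for Countable Instances}

\begin{definition}
Fix a finite set of \emph{colors}. An \emph{expression} is a possibly infinite
rooted tree. Each leaf introduces a term with a color, and distinct leaves
introduce distinct terms. Each inner node carries one of the following operations:
\begin{itemize}
\item $\oplus$ (two children) takes a disjoint union;
\item $\Rec_{k\to k'}$ (one child) changes color $k$ to $k'$;
\item $\Add_{\PP,\bar k}$ (one child) adds $\PP(\bar t)$ for all tuples $\bar t$
of terms introduced below the node whose colors at the node are $\bar k$.
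\end{itemize}
The color of a term at a node is determined by the finite path from its leaf to
that node. The \emph{value} of the expression consists of all terms introduced
and all atoms added, with the colors at the root. The \emph{cliquewidth}
$\cw(\I)$ is the least number of colors in an expression whose value, without its
colors, is $\I$, and is $\infty$ if there is none. A rule set $\R$ is $\fcs$ if
$(\D,\R)$ has a universal model of finite cliquewidth for every database $\D$.
\defend
\end{definition}

These expressions are the well-decorated trees of~\cite{FLOR23}, with the padding
nodes omitted and the nulls renamed. The infinite tree of $\oplus$-nodes has empty
value, so we may also form empty disjoint unions.

\subsection{Decidability through Finite Certificates}\label{sec:dec}

In this subsection, arities are unrestricted. A \emph{datalog query} $\dq$ is a
finite set of datalog rules whose heads use only auxiliary predicates. It holds
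in an instance if it derives a distinguished nullary atom $\mathtt{Goal}$. Such a
query is preserved under homomorphisms, and if it holds in an instance, then it
holds in a finite sub-instance. A \emph{DaMSOQ} is a pair $(\dq,\Xi)$ of a
datalog query and an equivalent MSO sentence. It is \emph{entailed} by $(\D,\R)$
if it holds in every model.

\begin{theorem}\label{thm:dec}
If $\R$ is $\fcs$, then it is decidable whether $(\D,\R)$ entails $(\dq,\Xi)$,
given a database $\D$ and a DaMSOQ $(\dq,\Xi)$.
\end{theorem}

We regard colored instances as relational structures, with one unary predicate
for each color and for each constant. The \emph{$r$-type} of a structure is the
set of MSO sentences of quantifier rank at most $r$ that it satisfies. We use two
textbook facts \cite[Chapter~7]{Lib04}. Over a finite vocabulary there are
finitely many $r$-types, and two structures have the same $r$-type exactly if
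Duplicator wins the $r$-round MSO Ehrenfeucht--Fra\"iss\'e game on them. Hence
equality of $r$-types is decidable for finite structures. Moreover, for
structures of any size,
\begin{equation}
\text{the $r$-types of the arguments of $\oplus$, $\Rec$, $\Add$ determine that of the result.}
\tag{$\dagger$}
\end{equation}
Indeed, Duplicator plays separately on the summands of a union, and keeps her
strategy under the other two operations, which are defined without quantifiers.

\runin{Certificates}
A \emph{scheme} is a tuple $(e_1,\dots,e_p)$ of finite expressions in which some
leaves are replaced by \emph{holes}, each with a label in $\{1,\dots,p\}$. We
write $e(\bar V)$ for the result of putting a fresh copy of $V_j$ into every hole
of $e$ labeled $j$. Let $e_i^0$ be a single hole labeled $i$, and let
\[
e_i^{n+1}=e_i(e_1^n,\dots,e_p^n)=e_i^n(e_1,\dots,e_p).
\]
Define the finite structures
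\[
F_i=e_i(\emptyset,\dots,\emptyset)
\qquad\text{and}\qquad
A_i^n=e_i^n(\bar F)=e_i^{n+1}(\emptyset,\dots,\emptyset).
\]
Then $A_i^0\subseteq A_i^1\subseteq\cdots$. An element of $A_i^n$ is \emph{old}
if it comes from a leaf of $e_i^n$ rather than from a hole. Thus the old elements
of $A_i^{n+1}$ are the elements of $A_i^n$.

\begin{definition}
A scheme is a \emph{certificate} if, in every $A_1^n$,
(i)~each constant names at most one element and $\D$ holds,
(ii)~$\Xi$ is false, and
(iii)~every trigger of $\R$ that uses only old elements is satisfied.
\defend
\end{definition}

\begin{lemma}\label{lem:check}
It is decidable whether a scheme is a certificate.
\end{lemma}
\begin{proof}
Mark the old elements with a new unary predicate. Conditions (i)--(iii) then form
an MSO sentence, of rank $r$ say. We have $A_i^{n+1}=e_i(A_1^n,\dots,A_p^n)$,
where the leaves of $e_i$ are marked old. By $(\dagger)$, the tuple of $r$-types
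of $A_1^n,\dots,A_p^n$ determines the tuple for $n+1$. So it suffices to compute
these structures, checking (i)--(iii) on $A_1^n$, until a tuple of types repeats.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $\R$ be $\fcs$. A certificate exists if and only if $(\D,\R)$ does not entail
$(\dq,\Xi)$.
\end{lemma}
\begin{proof}
Given a certificate, $\bigcup_n A_1^n$ is a model of $(\D,\R)$ by (i) and (iii).
It falsifies $\dq$ by (ii), since each of its finite sub-instances lies in some
$A_1^n$.

Conversely, suppose that the query is not entailed, and let $E_1$ be an
expression for a universal model $V_1$. As $V_1$ maps homomorphically into a
countermodel, it satisfies the MSO sentence $\Phi$ that asserts (i), (ii), and
$\R$. Let $r$ be the rank of $\Phi$, and let $\ell$ bound the number of
existential variables of a rule. Choose subexpressions $E_2,\dots,E_p$ of $E_1$,
with values $V_2,\dots,V_p$, so that the value of every subexpression of $E_1$
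has the $r$-type of some $V_j$.

Obtain $e_i$ by cutting $E_i$ at a finite depth: each subexpression at that depth
becomes a hole, labeled $j$ for some $V_j$ of the same $r$-type as its value. Cut
so deep that $\D\subseteq F_1$, and that each $F_i$ contains a copy of every
induced substructure of $V_i$ with at most $\ell$ elements. This is possible
because there are finitely many such substructures up to isomorphism, and every
element and atom is produced at a finite depth.

By $(\dagger)$ and induction on $n$, the structure $e_i^n(\bar V)$ has the
$r$-type of $V_i$. So $W=e_1^n(\bar V)$ satisfies $\Phi$. Since
$\D\subseteq A_1^n\subseteq W$, conditions (i) and (ii) hold in $A_1^n$. For
(iii), a trigger on old elements of $A_1^n$ is satisfied in $W$ by at most $\ell$
witnesses. In each hole, labeled $j$ say, exchange the substructure induced by
the witnesses in that hole for its copy in $F_j$. This preserves the head atoms
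that were produced inside a hole. It also preserves those added by $e_1^n$, which
depend only on colors. Hence the trigger is satisfied in $A_1^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Run two searches in parallel. The first looks for $\mathtt{Goal}$ in
$\Ch(\D,\R\cup\dq)$, and succeeds exactly if the query is entailed. The second
enumerates all schemes and tests them by Lemma~\ref{lem:check}. By
Lemma~\ref{lem:cert}, it succeeds exactly if the query is not entailed.
\end{proof}

\subsection{Twins, Cliquewidth, and Treewidth}

From now on, the signature is binary.

\begin{definition}
Let $X\subseteq\dom(\I)$. Terms $a,a'\in X$ are \emph{twins in $X$} if, for all
$b\in\dom(\I)\setminus X$ and all binary predicates $\PP$,
\[
\PP(a,b)\in\I\iff\PP(a',b)\in\I
\qquad\text{and}\qquad
\PP(b,a)\in\I\iff\PP(b,a')\in\I.
\]
The classes of this equivalence relation are the \emph{twin classes} of $X$. A
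\emph{layout} of $\I$ is a rooted tree whose nodes are the terms of $\I$ and
possibly some auxiliary nodes. We let $T_v$ be the set of terms in the subtree
rooted at $v$.
\defend
\end{definition}

\begin{lemma}\label{lem:twins}
Suppose that $\I$ has a layout in which every node has at most $d$ children and
every $T_v$ has at most $k$ twin classes, where $k\geq1$. Then
$\cw(\I)\leq(d+1)k+1$.
\end{lemma}
\begin{proof}
Number the twin classes of each $T_v$ by a map $\lambda_v\colon T_v\to\{1,\dots,k\}$.
If $v$ has children $w_1,\dots,w_n$, then $T_v$ is divided into the \emph{parts}
$T_{w_1},\dots,T_{w_n}$ and, if $v$ is a term, $\{v\}$. Define temporary colors
by $\mu_v(v)=0$ and $\mu_v(a)=(i,\lambda_{w_i}(a))$ for $a\in T_{w_i}$. Terms of
equal temporary color lie in the same part and are twins in it. The expression
$E_v$ is built from $E_{w_1},\dots,E_{w_n}$ as follows.
\begin{enumerate}
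\item Above each $E_{w_i}$, recolor every $j\in\{1,\dots,k\}$ to $(i,j)$. Take
the disjoint union of the results, together with a leaf for $v$ of color $0$ if
$v$ is a term.
\item Apply $\Add_{\PP,\mu_v(\bar t)}$ for every atom $\PP(\bar t)\in\I$ whose
terms have $v$ as their lowest common ancestor.
\item Recolor $\mu_v(a)$ to $\lambda_v(a)$ for all $a\in T_v$. This is well
defined, since twins in a part are also twins in the larger set $T_v$.
\end{enumerate}
Steps 2 and 3 involve only finitely many distinct operations, and we apply each
once. Unfolding this definition from the root therefore gives an expression with
$(d+1)k+1$ colors. On top of it, we add the nullary atoms of $\I$.

By induction on the distance from $v$ to $a\in T_v$, the term $a$ has color
$\mu_v(a)$ after step~1 and $\lambda_v(a)$ after step~3. So all atoms of $\I$ are
added. To see that no others are, consider an atom used in step~2. If its only
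term is $v$, then the operation adds just that atom. Otherwise it is $\PP(a,b)$
with $a$ and $b$ in different parts. If the operation adds $\PP(a',b')$, then
$a,a'$ are twins in one part and $b,b'$ in the other. Hence $\PP(a,b)\in\I$ gives
$\PP(a',b)\in\I$, which gives $\PP(a',b')\in\I$.
\end{proof}

The next corollary is not needed later. Recall that a rule set is $\bts$ if it
has a universal model of finite treewidth for every database.

\begin{corollary}\label{cor:tw}
Over a binary signature, finite treewidth implies finite cliquewidth. Hence
$\bts\subseteq\fcs$ over such signatures.
\end{corollary}
\begin{proof}
Root a countable tree decomposition with bags of size at most $n$. By replacing
nodes with (possibly infinite) paths of copies, and introducing the terms of a
bag one at a time, we may assume that each node has at most two children and is
the topmost occurrence of at most one term. Identifying each term with its
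topmost node gives a layout. If $b\notin T_v$ shares an atom with a term of
$T_v$, then $b$ occurs in bags both inside and outside the subtree at $v$, hence
in the bag of $v$. So $T_v$ has at most $4^{n|\Sigma|}$ twin classes, and
Lemma~\ref{lem:twins} applies.
\end{proof}

\section{FUS versus FCS}

We now prove the main theorem and show that it does not extend to all
multi-headed rules.

\begin{theorem}\label{thm:main}
Let $\R$ be a $\fus$ rule set over a binary signature whose non-datalog rules
each have at most one frontier variable. There is a number $c$ such that, for
every database $\D$,
\[
\cw(\Ch(\D,\R))\leq c\cdot(|\dom(\D)|+1).
\]
In particular, every $\fus$ set of single-headed rules over a binary signature is
$\fcs$.
\end{theorem}

\begin{theorem}\label{thm:pair}
The set $\Rp$ consisting of the one rule
\[
\top(x)\wedge\top(y)\to\exists z\,\bigl(\Fst(z,x)\wedge\Snd(z,y)\bigr)
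\]
is $\fus$ but not $\fcs$.
\end{theorem}

\subsection{Single-Headed Rules}

A head that is one atom of arity at most $2$ and has an existential variable has
room for at most one frontier variable. So the second assertion of
Theorem~\ref{thm:main} follows from the first. Fix $\R$ as in the theorem and a
database $\D$, and write $\cC=\Ch(\D,\R)$.

\runin{The tree of terms}
If a null is created by a trigger whose frontier variable is mapped to $t$, make
$t$ its parent. Make all other terms children of an auxiliary root. A null is
created later than its parent, so this is a layout of $\cC$. A null
$z_{\rho,t}$ is determined by $z$, $\rho$, and $t$. Hence every node has at most
$d=|\dom(\D)|+s$ children, where $s$ is the number of existential variables,
summed over all rules.

The \emph{skeleton} $\cS\subseteq\cC$ consists of $\D$, the $\top$-atoms, and the
atoms produced by non-datalog rules. For every term $v$,
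\begin{equation}
\text{an atom of $\cS$ that contains a term of $T_v\setminus\{v\}$ has all its terms in $T_v$.}
\tag{$\ddagger$}
\end{equation}
Indeed, such a term $u$ is a null whose parent lies in $T_v$. Unless the atom is
$\top(u)$, it was produced by a non-datalog trigger that either creates $u$ or
has $u$ as its frontier term. In both cases the trigger has a frontier term
$t\in T_v$, and every term of the atom is $t$ or a child of $t$.

\runin{Small reasons for atoms}
The next lemma is the only use of $\fus$. Its idea, applying the rewritings of
atomic queries to the skeleton, is taken from~\cite{FLOR23}.

\begin{lemma}\label{lem:witness}
There is a number $m$, independent of $\D$, with the following property. For
every binary atom $\alpha\in\cC$ there is a set $F\subseteq\cS$ with at most $m$
terms, among them those of $\alpha$, such that every map $h$ sending $F$ into
$\cC$ satisfies $h(\alpha)\in\cC$.
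\end{lemma}
\begin{proof}
Fix a rewriting of $\PP(x,y)$ for each binary predicate $\PP$, and let $m$ bound
the number of terms in their disjuncts, counting $x$ and $y$.

Let $\alpha=\PP(a,b)$. Trace its derivation back through datalog rules, stopping
at atoms of $\cS$. This gives a finite $F_0\subseteq\cS$ from which the datalog
rules derive $\alpha$, and so $a,b\in\dom(F_0)$. Treat the terms of $F_0$ as
distinct constants. Then $F_0$ is a database and $\alpha\in\Ch(F_0,\R)$, so some
disjunct of the rewriting has a match in $F_0$ with $(x,y)\mapsto(a,b)$. Let $F$
be the image of this match, including $\top(a)$ and $\top(b)$. The rewriting
holds of $(a,b)$ in $F$, so $\alpha\in\Ch(F,\R)$. As $\cC$ is a model of $\R$,
the extension property finishes the proof.
\end{proof}

\runin{Exchanging the inner part of a reason}
By $(\ddagger)$, the part of such a set $F$ that lies below $v$ meets the rest of
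$F$ only in $v$. We can therefore move it while keeping the rest in place.

\begin{lemma}\label{lem:exchange}
There is a number $k$, independent of $\D$, such that every $T_v$ has at most $k$
twin classes in $\cC$.
\end{lemma}
\begin{proof}
For the root there is at most one class, so let $v$ be a term. The
\emph{profile} of $a\in T_v\setminus\{v\}$ is the set of constant-free CQs
$q(x,y)$ with at most $m$ quantified variables such that $\cC\models q(a,v)$. Up
to equivalence, the number $N$ of CQs of this form is finite and depends only on
$m$ and $\Sigma$. We show that terms $a,a'$ with the same profile are twins in
$T_v$. Allowing one more class for $v$, we may then take $k=2^N+1$.

Let $b\notin T_v$, and let $\alpha\in\cC$ be $\PP(a,b)$ or $\PP(b,a)$. Take $F$
from Lemma~\ref{lem:witness}, and let $F_{\mathrm{in}}$ consist of those atoms of
$F$ that contain a term of $T_v\setminus\{v\}$. Then $a$ occurs in
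$F_{\mathrm{in}}$, and $\dom(F_{\mathrm{in}})\subseteq T_v$ by $(\ddagger)$.

Read $F_{\mathrm{in}}\cup\{\top(v)\}$ as a CQ $q(x,y)$, with $x$ for $a$, $y$ for
$v$, and quantified variables for the other terms. It belongs to the profile of
$a$, hence to that of $a'$. So some map $h$ with $h(a)=a'$ and $h(v)=v$ sends
$F_{\mathrm{in}}$ into $\cC$. Extend $h$ by the identity to the remaining terms
of $F$. It moves only terms of $T_v\setminus\{v\}$, so it fixes $b$ and every
atom of $F\setminus F_{\mathrm{in}}$. Thus $h$ sends all of $F$ into $\cC$, and
$h(\alpha)\in\cC$. This atom is $\PP(a',b)$ or $\PP(b,a')$, respectively. By
symmetry, $a$ and $a'$ are twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:twins} and~\ref{lem:exchange} give
$\cw(\cC)\leq(|\dom(\D)|+s+1)k+1$, and $\cC$ is a universal model of $(\D,\R)$.
\end{proof}

\subsection{Multi-Headed Rules}

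Write $\langle s,t\rangle$ for the null that $\Rp$ creates from $s$ and $t$. The
terms of $\Ch(\D,\Rp)$ are the constants of $\D$ and all nested pairs of them.
Apart from $\D$ and the $\top$-atoms, its atoms are $\Fst(\langle s,t\rangle,s)$
and $\Snd(\langle s,t\rangle,t)$, for all terms $s,t$. The next two lemmas
together prove Theorem~\ref{thm:pair}. The first also follows from the
rewritability of sticky rules~\cite{CGP12}, but a direct proof is short.

\begin{lemma}
$\Rp$ is $\fus$.
\end{lemma}
\begin{proof}
Let $q(\bar y)$ be a CQ with $n$ terms, and let $h$ be a match of $q(\bar a)$ in
$\Ch(\D,\Rp)$. We claim that $\Ch(F,\Rp)\models q(\bar a)$ for some
$F\subseteq\D$ with at most $n+1$ constants. This is trivial if $\D$ has no
constants. Otherwise, take a nonempty $B\subseteq\dom(\D)$ of size at most $n+1$
that contains all constants in the image of $h$, and let $F$ be the restriction
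of $\D$ to $B$. Choose $g\colon\dom(\D)\to B$ fixing $B$ pointwise, and extend it
by $g(\langle s,t\rangle)=\langle g(s),g(t)\rangle$. Then $g$ fixes the atoms of
$\D$ used by $h$, and sends every atom created by the rule into $\Ch(F,\Rp)$. So
$g\circ h$ proves the claim.

Up to renaming the constants that do not occur in $q$, there are finitely many
pairs $(F,\bar a)$ such that $F$ has at most $n+1$ constants and
$\Ch(F,\Rp)\models q(\bar a)$. For each, turn those constants into existentially
quantified variables in $\bigwedge F\wedge\bar y=\bar a$. The disjunction of the
resulting CQs is a rewriting of $q$. It is complete by the claim and sound by the
extension property.
\end{proof}

\begin{lemma}
For $\D=\{\top(\mathtt{a})\}$, every universal model of $(\D,\Rp)$ has infinite
cliquewidth.
\end{lemma}
\begin{proof}
Let $\cU$ be a universal model, and let $g$ be a homomorphism from $\cU$ to
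$\Ch(\D,\Rp)$. As $\cU$ satisfies the rule, the image of $g$ is closed under
pairing, hence infinite. Suppose that $\cU$ has an expression with $k$ colors.
Put $n=2k+1$, and choose a set $Y$ of $3n$ terms on which $g$ is injective.

Only finitely many nodes of the expression have a term of $Y$ below them. Take a
lowest node that has at least $n$ of them, and let $X$ be the set of all terms
below it. Each of its at most two children has fewer than $n$ terms of $Y$, so
$|X\cap Y|<2n$. Terms of equal color at this node are twins in $X$, because atoms
linking $X$ to its complement are added higher up, where the colors still agree.
So $X$ has at most $k$ twin classes.

Choose distinct $a_1,\dots,a_n\in Y\cap X$ and distinct
$b_1,\dots,b_n\in Y\setminus X$. The rule provides terms $z_i$ with
$\Fst(z_i,a_i),\Snd(z_i,b_i)\in\cU$. One of the following cases applies.
\begin{itemize}
\item We have $z_i\in X$ for at least $k+1$ indices. Then $z_i,z_j$ are twins for
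two such indices $i\neq j$, so $\cU$ contains both $\Snd(z_i,b_i)$ and
$\Snd(z_i,b_j)$.
\item We have $z_i\notin X$ for at least $k+1$ indices. Then $a_i,a_j$ are twins
for two such indices $i\neq j$, so $\cU$ contains both $\Fst(z_i,a_i)$ and
$\Fst(z_i,a_j)$.
\end{itemize}
In the chase, $\Fst$ and $\Snd$ are partial functions. Hence $g(b_i)=g(b_j)$ or
$g(a_i)=g(a_j)$, contradicting the choice of $Y$.
\end{proof}

\section{Conclusions and Further Questions}

Counting twin classes accounts for both sides of the comparison between $\fus$
and $\fcs$ over binary signatures. When nulls depend on one term, that term
separates their subtree from the rest of the skeleton, and rewritability leaves
boundedly many twin classes. When nulls may depend on two terms, one rule
suffices to force arbitrarily many. Two questions suggest themselves.
\begin{itemize}
\item Lemma~\ref{lem:exchange} uses a separator consisting of one term. Which
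syntactic classes of $\fus$ rule sets admit layouts with separators of bounded
size?
\item Theorem~\ref{thm:dec} gives no bound on the size of a certificate. For
which subclasses of $\fcs$ can a useful bound be computed from the input?
\end{itemize}

\end{document}
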